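\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pf}{\noindent{\bf Proof:\ \ }}
\newcommand{\fin}{\hfill$\square$\bigskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Simple Quasi-homogeneous Gorenstein Curves\\ and a Conjecture of Stevens}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center} Abstract \end{center}

{\small We determine the simple quasi-homogeneous Gorenstein curve singularities in every embedding dimension. Apart from the node, they are obtained by attaching lines to a double point or to one of sixteen further curves. We also settle Stevens' conjecture that a reduced curve singularity is simple exactly when its parametrization is simple. A simple parametrization always gives a simple curve, but the converse fails in every embedding dimension greater than three.}

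\section{Introduction}

Let $X$ be a singular germ of a reduced complex curve, of any embedding dimension. We say that $X$ is adjacent to $X'$, and write $X\to X'$, if $X'$ occurs arbitrarily near $X$ in the fibers of a flat deformation. The curve $X$ is {\em simple} if only finitely many analytic types occur in its semiuniversal deformation. By openness of versality, a simple curve is adjacent only to simple curves.

The simple plane curves were found by Arnold \cite{Ar}, the simple complete intersections by Giusti \cite{Gi}, and the remaining simple curves in $\C^3$ by Fr\"uhbis-Kr\"uger \cite{FK}. In higher embedding dimension simplicity was known for curves with small numerical invariants, such as the union $L_n$ of the axes of $\C^n$ (cf. \cite{BG}, \cite{St}). One may also deform the parametrization instead of the equations. Extending work of Zhitomirskii \cite{Zh}, Stevens \cite{St} listed the simple parametrizations in all embedding dimensions. He found that the two notions agree in $\C^3$, and proposed the following.\smallskip

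\noindent{\sc Stevens' Conjecture.} {\em A reduced curve singularity is simple if and only if its parametrization is simple.}\smallskip

Our purpose is to classify the simple curves that are quasi-homogeneous and Gorenstein (Theorem \ref{main}), with no assumption on embedding dimension or smoothability, and to decide the conjecture. One implication is true (Theorem \ref{true}) and the other is false (Theorem \ref{false}). The curves in our list are those attached by the construction of Chen and Yu \cite{CY} to the non-varying strata of abelian differentials; in genus at most three they also appear in \cite{Sm}, \cite{Ba1} and \cite{Ba2}. What we prove is that they are simple and that there are no others.

We identify a curve with its local ring $(R,\m)$. Its normalization is $\tR=\prod_{i=1}^r\C\{t_i\}$, and $\delta=\dim\tR/R$. When convenient, $R$ is replaced by its affine model $R\cap\prod\C[t_i]$. Subalgebras of $\prod \C[t_i]$ of constant finite codimension that vary holomorphically form a flat family, and most of our deformations are of this kind.

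Suppose that $R$ is Gorenstein, and let the meromorphic form $\omega$ generate its dualizing module. Then $R$ is its own orthogonal for the pairing
$$\langle f,g\rangle=\Res(fg\,\omega),$$
where $\Res$ is the sum of the residues (cf. \cite[Ch. IV]{Se}). The pole orders of $\omega$ form the {\em signature} $c=(c_1,\dots,c_r)$. The conductor is $\cc=\prod t_i^{c_i}\C\{t_i\}$, we have $\sum c_i=2\delta$, and $R/\cc$ is a Lagrangian (maximal isotropic) subspace of $Q=\tR/\cc$. Conversely, a local Lagrangian subalgebra of $Q$ defines a Gorenstein curve of signature $c$.

If some $c_i$ equals $1$, the corresponding idempotent of $\tR$ multiplies $\m$ into $R$. The curve is then decomposable, hence is the node $A_1$ (cf. \cite[Prop. 2.1]{AFS}). We set the node aside, so that all $c_i\geq2$. In suitable parameters the polar part of $\omega$ is $\sum(t_i^{-c_i}+\rho_it_i^{-1})dt_i$ with $\sum\rho_i=0$. The $\rho_i$ do not affect the pairing on a local subalgebra, so we may take $\omega=\sum t_i^{-c_i}dt_i$. Thus every Gorenstein curve of signature $c$ is represented in the projective variety $Z(c)$ of local Lagrangian subalgebras of $Q$.

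Put $n_i=c_i-1$ and $\deg t_i=1/n_i$. Then $\cc$ is the part of $\tR$ of degree $>1$, and $\tR_q$ is dual to $\tR_{1-q}$. The homotheties given by this grading act on $Z(c)$, and we call their fixed points {\em graded curves}. Taking $\omega$ and the $t_i$ homogeneous, one sees that these are the quasi-homogeneous Gorenstein curves other than $A_1$. Since $R_{1-q}=R_q^\perp$, a graded curve is determined by $c$ and the spaces $R_q$ with $0<q\leq\frac12$. Any $R\in Z(c)$ degenerates under homotheties to the graded curve $\gr R$ spanned by its initial forms (compare \cite{TV}).

\begin{lemma}\label{finite}
Only finitely many graded curves in $Z(c)$ have a given analytic type.
\end{lemma}
\pf An isomorphism between graded curves extends to $\tR$ and respects the filtration by degree. It therefore induces a graded isomorphism $t_i\mapsto\lambda_it_{\tau(i)}$, where $\tau$ is a permutation. This preserves $R_1=\{\sum b_it_i^{n_i};\ \sum b_i=0\}$, so the numbers $\lambda_i^{n_i}$ are equal. After a homothety they are all $1$, which leaves finitely many possibilities.\fin

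For a graded curve, $x=x_1,\ y=x_2,\ x_3,\dots,x_e$ will denote minimal homogeneous generators, of degrees $a=a_1\leq a_2\leq\dots\leq a_e$. We distinguish two cases.\smallskip

\noindent Case 1) {\em Narrow curves}: $a_1+a_2>1$.\smallskip

\noindent Case 2) {\em Wide curves}: $a_1+a_2\leq1$.\smallskip

We first list the narrow curves and construct some adjacencies. Next we show, by means of K\"ahler differentials, that no wide curve is simple. Finally we decide which narrow curves are simple.

\section{Normal Forms}

The {\em sum} $Y\#Y'$ of two graded curves has the branches of both, with the same $c_i$, and its part of degree $q$ is $Y_q\oplus Y'_q$ for $0<q<1$. A graded curve is such a sum as soon as the spaces $R_q$, $0<q\leq\frac12$, split according to a partition of its branches.

A branch with $c_i=2$ will be called a {\em line}. It contributes nothing in degrees strictly between $0$ and $1$. The cusp $A_2$ has signature $(2)$, and we put
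$$Y[n]=Y\#A_2\#\cdots\#A_2\qquad(n\mbox{ copies of }A_2).$$
This corresponds to adding ordinary marked points in \cite{CY}. Every graded curve is uniquely of the form $Y[n]$, where $Y$ is $A_2$ or has no lines. It is narrow if and only if $Y$ is.

There are three evident families of narrow curves.
\begin{enumerate}
\item[(i)] The double points $A_k$, $k\geq 2$. Here $a=2/(k-1)$.
\item[(ii)] For $c$ with at most two odd entries, the curve $P(c)$ with $R_q=0$ for $0<q<\frac12$. If two entries are odd, $R_{1/2}$ is one of the two isotropic lines of the plane $\tR_{1/2}$. Multiplying one parameter by a root of unity exchanges these lines, so the analytic type is well defined.
\item[(iii)] For $c$ with even entries, $c_1\geq6$ and $c_1>c_i$ for $i>1$, the curve $P^*(c)$ whose part in degrees $0<q\leq\frac12$ is spanned by $t_1^{c_1/2-1}$.
\end{enumerate}
In (ii) and (iii) all positive degrees exceed $\frac13$. Hence $\langle fg,h\rangle=0$ for $f,g,h\in\m$, and these Lagrangian subspaces are indeed rings.

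The following count will be used several times. Let $R$ be a graded curve with $a\leq\frac13$. Let $B$ be the set of branches on which $x\neq0$, and let $N$ be the sum of the orders of $x$ on them. We have $N\geq2$, since $\langle t_i^{n_i},1\rangle\neq0$. Consider the interval $\Delta=[\frac{1-a}2,\frac{1+a}2)$, of length $a$. Exactly $N$ monomials $t_i^j$ with $i\in B$ have degree in $\Delta$. If $N'$ is the number of such monomials with $i\notin B$, duality gives
\begin{equation}\label{count}
N+N'=\sum_{q\in\Delta}\dim R_q+\sum_{q\in\Delta}\dim R_{1-q}.
\end{equation}

For one branch, the next result should be compared with the list of negatively graded monomial curves in \cite{RV}.

\begin{proposition}\label{narrow}
A narrow curve without lines is $A_k$ if $a\leq\frac13$, is $P^*(c)$ if $\frac13<a<\frac12$, and is $P(c)$ if $a\geq\frac12$.
\end{proposition}
\pf If $a\geq\frac12$, then $\dim R_{1/2}\leq1$. So at most two $c_i$ are odd, and $R=P(c)$.

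Otherwise, observe that $R_q\subset\C[x]$ for $q\leq1-a$. If $a>\frac13$, it follows by duality that only two monomials of $\tR$ have degree in $[a,1-a]$, one at each end. Then all $n_i$ are odd, and $a=(n_1-1)/2n_1$ for a unique largest $n_1\geq 5$. Thus $R=P^*(c)$.

If $a\leq\frac13$, then (\ref{count}) gives $N=2$. A branch outside $B$ would carry a monomial of degree $q\in[\frac12,\frac23]$. This monomial is orthogonal to $R_{1-q}\subset\C[x]$, so it lies in $R_q\subset\C[x]$, which is absurd. Hence $R$ has multiplicity two.\fin

We now introduce coordinates on $Z(c)$ around a graded curve $R$. Choose a graded Lagrangian complement $K$ of $R/\cc$ in $Q$. A subspace complementary to $K$ is the graph of a linear map $u\colon R/\cc\to K$, and we record it by the form
$$p(f,g)=\langle u(f),g\rangle.$$
The graph is Lagrangian if and only if $p$ is skew. The component $u_\nu$ of {\em weight} $\nu$ raises degrees by $\nu$, so the corresponding form $p_\nu$ pairs degrees with sum $1-\nu$. The curves $R'$ with $\gr R'=R$ are those for which only positive weights occur.

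\begin{proposition}\label{rigid}
If $R'\in Z(c)$ and $R=\gr R'$ is narrow, then $R'=R$.
\end{proposition}
\pf Otherwise, let $\nu>0$ be the least weight occurring in $u$. As $R'$ is a ring, $u_\nu$ is a derivation with values in $\tR/R$. Hence $p_\nu(1,\cdot)=0$ and $p_\nu(x^k,x^l)=k\,p_\nu(x,x^{k+l-1})$. By skew-symmetry, $p_\nu(x^k,x^l)=0$. But two homogeneous elements of $\m$ whose degrees have sum less than $1$ both lie in $\C[x]$. So $p_\nu=0$, a contradiction.\fin

Call a signature with entries $\geq3$ {\em small} if $\delta\leq5$, or if it is one of
\begin{equation}\label{four}
(7,5),\quad(5,4,3),\quad(8,4),\quad(4,4,4).
\end{equation}
There are fifteen small signatures. Take the curves $P(c)$ with $c$ small and the curves $P^*(c)$ without lines and with $\delta\leq5$. Discarding $P(4)=A_4$, $P(3,3)=A_5$ and $P^*(6)=A_6$, we obtain the sixteen {\em sporadic curves} below. Here $e$ is the embedding dimension, and the names are those of Arnold and Giusti.

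\begin{center}
\begin{tabular}{|l|c|c|c||l|c|c|c|}
\hline
Curve & Name & $\delta$ & $e$ & Curve & Name & $\delta$ & $e$\\
\hline
$P(6)$ & $E_6$ & 3 & 2 & $P(5,5)$ & $Z_9$ & 5 & 3\\
$P(5,3)$ & $E_7$ & 4 & 2 & $P^*(10)$ & $Z_{10}$ & 5 & 3\\
$P^*(8)$ & $E_8$ & 4 & 2 & $P(10)$ & & 5 & 4\\
$P(4,4)$ & $T_7$ & 4 & 3 & $P(6,4)$ & & 5 & 4\\
$P(4,3,3)$ & $T_8$ & 5 & 3 & $P(7,5)$ & & 6 & 4\\
$P^*(6,4)$ & $T_9$ & 5 & 3 & $P(5,4,3)$ & & 6 & 4\\
$P(8)$ & $W_8$ & 4 & 3 & $P(8,4)$ & & 6 & 5\\
$P(7,3)$ & $W_9$ & 5 & 3 & $P(4,4,4)$ & & 6 & 5\\
\hline
\end{tabular}
\end{center}

By \cite{Ar} and \cite{Gi}, the simple complete intersection curves are the $A_k$, the ten named curves of the table, and
$$D_k=A_{k-1}[1],\qquad S_k=A_{k-2}[2],\qquad U_k=E_{k-1}[1]$$
(for these identifications see also \cite{CY}). None of them is wide. A Gorenstein curve of multiplicity at most four has $e\leq3$, and a Gorenstein curve with $e\leq3$ is a complete intersection. We record the conclusion.

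\begin{lemma}\label{giusti}
A wide curve with $e\leq3$, in particular one of multiplicity at most four, is not simple.
\end{lemma}

\section{Adjacencies}

\begin{lemma}\label{line}
For a graded curve $Y$ we have $Y[1]\to Y$, and $A_k\#Y\to A_l\#Y$ whenever $k>l\geq4$.
\end{lemma}
\pf Let $A$ be the affine model of $Y$. For $s\neq0$, let $z$ be the function equal to $t_1^{c_1}/(t_1-s)$ on the first branch and to zero on the others. Then $A[z]=A\oplus z\C[z]$ still has the singularity $Y$. Its multiplication is determined by
$$f\cdot z=t_1^{c_1}\,\frac{f(t_1)-f(s)}{t_1-s}+f(s)\,z\qquad(f\in A).$$
This rule defines a flat family over $s\in\C$. The fiber at $s=0$ is $Y[1]$, with $z=t_1^{n_1}-t_{r+1}$.

For the second assertion, let $Y^+$ be the ring obtained by adjoining to $Y$ all monomials of degree $1$. The map $f\mapsto f(0)+\epsilon\Res(f\omega)$ is a homomorphism from $Y^+$ onto $\C[\epsilon]/(\epsilon^2)$. Up to the sign of $\epsilon$, the sum $Y'\#Y$ is the fiber product of $Y'^+$ and $Y^+$ over this algebra. Now $A_k^+$ is the curve $z^2=x^{k-1}$, and the homomorphism is reduction modulo $x$. Deform it to $z^2=x^{k-1}+sx^{l-1}$ and form the same fiber product. Fiber products of surjections of flat algebras are flat and commute with base change, so we get the required deformation.\fin

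Next we let a pole of $\omega$ break into several poles. Note that a function on the $i$-th branch has order at least $\lfloor c_i/2\rfloor$ exactly when all its terms have degree at least $\frac12$.

\begin{lemma}\label{split}
Let $R$ be a graded curve and $T$ a nonempty set of branches. For $i\in T$ write $c_i=\sum_jc_{ij}$ with $c_{ij}\geq2$, and suppose that every element of $\m$ has order at least $d_i=\sum_j\lfloor c_{ij}/2\rfloor$ on the $i$-th branch. In each of the following cases $R$ is adjacent to a graded curve $R'$, whose signature is obtained by replacing each $c_i$, $i\in T$, by its parts.
\begin{enumerate}
\item[\rm(a)] The set $T$ contains all the branches. Then $R'_q=0$ for $0<q<\frac12$.
\item[\rm(b)] We have $d_i=\lfloor c_i/2\rfloor$ for all $i\in T$. Then, for $0<q\leq\frac12$, the space $R'_q$ has the same dimension as $R_q$ and contains the elements of $R_q$ that vanish on $T$.
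\end{enumerate}
\end{lemma}
\pf Fix distinct numbers $\beta_j$. For $i\in T$ put
$$w_i=\prod_j(t_i-s\beta_j)^{c_{ij}},\qquad h_i=\prod_j(t_i-s\beta_j)^{\lfloor c_{ij}/2\rfloor},$$
so that $h_i^2\mid w_i\mid h_i^3$. Let $\omega_s$ be $dt_i/w_i$ on these branches and $\omega$ on the others. In $\prod_{i\in T}\C[t_i]$ consider the ideals $J_s=(h_i)$ and $J'_s=(w_i/h_i)$. The quotients $J_s/J'_s$ form a vector bundle on which the residue pairing is nondegenerate. We trivialize it isometrically near $s=0$.

The ideal $J'_0$ is orthogonal to itself and to $\m$. So $\m+J'_0$ is the inverse image of an isotropic subspace
$$M\subset\prod_{i\notin T}\C[t_i]\ \oplus\ J_0/J'_0,$$
and $\m$ is the orthogonal of $1$ in $\m+J'_0$. Transport $M$ by the trivialization, take its inverse image, and let $\m_s$ be the orthogonal of $1$ in it. As $1$ is not orthogonal to $J'_s$, the codimension of $\m_s$ is constant. Hence $\C+\m_s$ is Lagrangian for $\omega_s$.

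If $f,g,h\in\m_s$, then $fgh\,\omega_s$ has no poles on $T$. Outside $T$ the functions $f,g,h$ agree with elements of $\m$, for which the total residue and its part on $T$ both vanish. So $\Res(fgh\,\omega_s)=0$, and $\C+\m_s$ is a ring. Since $\m_s$ vanishes at all the poles, for $s\neq0$ this ring has a single singular point $R'$, with the stated signature.

Normalize the parameters at the new poles. Then $J_s$ and $J'_s$ are the parts of degree $\geq\frac12$ and $>\frac12$ on the new branches. Thus $R'$ is graded provided that $M$ is graded when $J_0/J'_0$ is placed in degree $\frac12$. This is automatic in case (a), and in case (b) it is the original grading. The assertions on $R'_q$ are read off from $M$.\fin

Suppose that $R_q$ vanishes on the $i$-th branch for $0<q<\frac12$. By Lemmas \ref{split}(b) and \ref{line} we may split off lines and then remove them. This lowers $c_i$ by any even number, and it deletes the branch altogether if $c_i$ is even and $r\geq2$. We refer to this adjacency as {\em shortening} the branch.

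The last adjacencies come from Pinkham's construction \cite{Pi}, used for several branches in \cite{CY}. Let $w_i$ be monic of degree $c_i\geq 2$. Let $A\subset\prod\C[t_i]$ be the ring of a connected curve whose dualizing module is generated by $\omega=\sum dt_i/w_i$. Homotheties that shrink the poles to the origins carry $A$, in the limit, to the span $R$ of the terms of highest degree of its elements. This limit is a Lagrangian subalgebra, and $R_0=\C$ by connectedness. So $R$ is a graded curve of signature $c$, adjacent to every singularity of $A$. To construct $A$, we may glue a set of poles with total residue zero into any graded curve of the corresponding signature, or into a node if it consists of two simple poles.

\begin{lemma}\label{seeds}
Each of $P(4,4,3,3)$, $P(4,4,4,4)$, $P(5,5,4)$ and $P^*(8,4)$ is adjacent to a wide curve.
\end{lemma}
\pf In the first two cases, group the branches with $c_i=4$ in pairs. On each pair take $w_i=t^3(t-1)$ and $t^3(t+1)$, and join the two simple poles in a node. On the other branches take $w_i=t^3$. Glue the four origins into a graded curve of signature $(3,3,3,3)$. Such a curve is wide, and is given by a Lagrangian plane $\Lambda$ in the space $\C^4$ of first derivatives. The only degree of $\tR$ in $(0,\frac12)$ is $\frac13$. A function in $A$ of degree $\leq\frac13$ is linear where $c_i=4$ and constant where $c_i=3$. In view of the nodes, its derivative lies in a plane of $\C^4$ that does not depend on $\Lambda$. Every plane is transversal to some Lagrangian plane, and with this choice of $\Lambda$ we get $R=P(c)$.

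For the other cases we use the graded curve $\widetilde E_8$ of signature $(4,4,4)$ whose part of degree $\frac13$ is spanned by $\sum\alpha_it_i$, where $\sum\alpha_i^3=0$ and all $\alpha_i\neq0$. It is wide, because its part of degree $\frac23$ is a plane. The three first derivatives of a function on it are either all zero or all nonzero.

For $c=(5,5,4)$ take $w_i=t^4(t-1),\ t^4(t-\zeta),\ t^4$, where $\zeta^4=-1$. Join the simple poles in a node and the origins in an $\widetilde E_8$. A function of degree $\leq\frac14$ is linear on two branches and constant on the third, hence constant. Also $t_3\notin R$, as $\langle t_3^3,1\rangle\neq0$. Therefore $R=P(5,5,4)$.

For $c=(8,4)$ take $w_i=t^4(t-1)^4,\ t^4$, and join the three poles in an $\widetilde E_8$. A function of degree $\leq\frac27$ is constant on the second branch. On the first it is a quadratic polynomial with two critical points, so it is constant. As before, $t_2\notin R$. Now choose
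$$f=\big(t_1(t_1-1)(\alpha t_1+\beta),\ \gamma t_2\big)$$
so that its initial form spans the part of degree $\frac13$ of $\widetilde E_8$. The residue theorem gives $\Res(f^2\omega)=\Res(f\omega)=0$. These equalities say that the next two homogeneous components of $f$ at the singular point also belong to $\widetilde E_8$. So $f\in A$, whence $R_{3/7}\neq0$ and $R=P^*(8,4)$.\fin

\section{Differentials and Moduli}

Tangent vectors to an analytic class can be tested against K\"ahler differentials, as is done for plane curves in \cite{HHR}. Here the comparison is made through the residue pairing.

Let $R=\C[X_1,\dots,X_e]/I$ be a minimal presentation of a graded curve, and let $\Omega$ be the module of polynomial $1$-forms in the $X_i$. The K\"ahler differentials of $R$ modulo the exact ones form the graded space
$$H=\Omega/(I\Omega+d\,\C[X]).$$
Exterior differentiation at the origin gives a map $H\to\bigwedge^2(\m/\m^2)$. In particular, the classes $x_idx_j$, $i<j$, are linearly independent.

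Let $b$ be the least degree of a nonconstant homogeneous polynomial all of whose partial derivatives lie in $I$. As $R$ is reduced and the presentation is minimal, $I$ vanishes in degrees less than $a_1+a_2$. Consequently
\begin{equation}\label{b}
b\geq2a_1+a_2.
\end{equation}

\begin{lemma}\label{exist}
Let $\nu\geq0$ satisfy $b>1-2\nu$, and let $\xi_k$ be finitely many linear forms on spaces $H_{1-\nu_k}$ with $\nu_k\geq\nu$. There is a formal family $R_\varepsilon$ in $Z(c)$, centered at $R$, with
$$p(f,g)=\sum\varepsilon_k\,\xi_k(g\,df)+(\mbox{terms of order}\geq2\mbox{ in }\varepsilon),$$
in which the coefficient of $\varepsilon^\alpha$ has weight $\nu_\alpha=\sum\alpha_k\nu_k$. If $\nu>0$, the family is polynomial in $\varepsilon$.
\end{lemma}
\pf We look for a homomorphism $\varphi\colon\C[X]\to Q[[\varepsilon]]$ of the form
$$\varphi(X_i)=x_i+\sum_{\alpha\neq0}\varepsilon^\alpha u_{i\alpha},\qquad u_{i\alpha}\in Q_{a_i+\nu_\alpha},$$
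such that $\Res(\varphi(F)\omega)=0$ for all $F$. The coefficient of $\varepsilon^\alpha$ in this residue is
$$\sum_i\langle u_{i\alpha},\partial_iF\rangle+\lambda_\alpha(F).$$
Here $\lambda_\alpha$ is a linear form on $\C[X]_{1-\nu_\alpha}$ which vanishes on constants and depends only on coefficients of lower order.

By duality, any linear form on $(\Omega/I\Omega)_{1-\nu_\alpha}$ is represented by some $(u_{i\alpha})_i$. For $|\alpha|=1$ we have $\lambda_\alpha=0$, and we take representatives of the $\xi_k$. For $|\alpha|\geq2$ we have $1-\nu_\alpha<b$. So $d\colon\C[X]_{1-\nu_\alpha}\to\Omega/I\Omega$ kills only constants, and $\lambda_\alpha$ can be cancelled.

The $\C[[\varepsilon]]$-algebra generated by the image of $\varphi$ is isotropic and reduces to $R/\cc$. Lifts of a basis of $R/\cc$ span a Lagrangian direct summand of $Q[[\varepsilon]]$, which must then be the whole algebra. This is the required family. If $\nu>0$, only finitely many $\alpha$ contribute.\fin

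\begin{proposition}\label{moduli}
A graded curve is not simple in any of the following cases.
\begin{enumerate}
\item[\rm(a)] $H_1\neq0$ and $b>1$.
\item[\rm(b)] There are linearly independent $\eta_1\in H_{j_1}$ and $\eta_2\in H_{j_2}$ with $j_2-a<j_1\leq j_2\leq1$ and $b>2j_2-1$.
\item[\rm(c)] $e\geq3$ and $a_3<\min\{1-a,\ (1+a_2)/2\}$.
\end{enumerate}
\end{proposition}
\pf In case (a), Lemma \ref{exist} with $\nu=0$ gives a nonconstant formal arc of graded curves. The variety of graded curves thus has positive dimension at $R$, and Lemma \ref{finite} applies. This also covers (b) when $j_2=1$, so assume $j_2<1$.

In case (b) choose homogeneous forms $\xi_k$ dual to the $\eta_k$. In case (c) put $\eta_k=x_1dx_{k+1}$ and $j_k=a+a_{k+1}$, and let $\xi_k$ be the coefficient of $x_1\wedge x_{k+1}$ under $H\to\bigwedge^2(\m/\m^2)$. Here $b>2j_2-1$ by (\ref{b}). Set $\nu_k=1-j_k$ and $\nu=\nu_2>0$. The hypotheses give
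\begin{equation}\label{weights}
\nu_1-a<\nu\ \mbox{ in case (b)},\qquad\nu_1-a<2\nu\ \mbox{ in case (c)}.
\end{equation}
Lemma \ref{exist} provides a family $R_\varepsilon$, $\varepsilon\in\C^2$. Write $\eta_k=\sum g\,df$ with $f,g$ homogeneous, and put $p_k=\sum p(f,g)$. Along the family $p_k=\varepsilon_k+\cdots$, so $(dp_1,dp_2)$ has rank two at a general point.

Suppose that $R$ is simple. Then the general $R_\varepsilon$ lie in a single orbit of the algebraic group ${\rm Aut}(Q)$. At such a point every tangent vector to the family is induced by a vector field
$$v=\sum_{0\leq q<1}g_qE,\qquad g_q\in\tR_q,\qquad E=\sum\frac{t_i}{n_i}\frac{d}{dt_i}.$$
Since the family stays in $Z(c)$, we have $\Res(v(f)\omega)=0$ for all $f\in R_\varepsilon$. The Lie derivative of $\omega$ along $v$ is $h\omega$, with $h=\sum(q-1)g_q$. Integration by parts shows that $h\in R_\varepsilon^\perp=R_\varepsilon$. So $v$ is one of the fields
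$$v_h=\sum_{q<1}\frac{h_q}{q-1}E,\qquad h\in R_\varepsilon.$$

Modulo $\cc$, the space $R_\varepsilon$ is spanned by $1$ and the elements $h=z+u(z)$ with $z\in R_q$, $q\geq a$. We claim that the corresponding $v_h$ annihilate $p_1$ and $p_2$. As $K$ is isotropic, the derivative of $p(f,g)$ along $v_h$ is
$$\langle v_h(f+u(f)),\ g+u(g)\rangle.$$
Expand this for $\deg f+\deg g=j_k$. The term free of $u$ is a multiple of $\langle zf,g\rangle=0$. In any other nonzero term, the weights of the components of $u$ add up to $\nu_k-q\leq\nu_1-a$. All these weights are at least $\nu$, so by (\ref{weights}) there is no such term in case (b). In case (c) there remain multiples of $p(z,fg)$, $p(f,zg)$ and $p(g,zf)$, of weight less than $2\nu$. In such weights $p$ is a combination of the $\xi_k$, and so vanishes when one of its arguments is in $\m^2$.

This proves the claim. It follows that $(dp_1,dp_2)$ has rank at most one on the family, a contradiction.\fin

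Put $\theta(c)=\sum_i(c_i-2\lceil c_i/3\rceil)$. This even number counts the monomials of $\tR$ with degree in $(\frac13,\frac23)$.

\begin{corollary}\label{theta}
A graded curve with $a_1+a_2=1$ is not simple. Neither is a graded curve with $a>\frac13$ and $\theta(c)\geq4$. Every wide curve with $a>\frac13$ has $\theta(c)\geq4$.
\end{corollary}
\pf The first assertion follows from Proposition \ref{moduli}(a) and (\ref{b}), because $x\,dy\in H_1$.

If $a>\frac13$, the elements of $\m$ have order at least $\lceil c_i/3\rceil$ on the $i$-th branch. Write $c_i$ as a sum of $\lceil c_i/3\rceil$ parts equal to $2$ or $3$. Altogether $\theta(c)$ parts equal $3$. When $\theta(c)\geq4$, Lemma \ref{split}(a) therefore leads to a curve with $a_1=a_2=\frac12$.

Finally, if $R$ is wide and $a>\frac13$, then $x$ and $y$ span an isotropic plane in degrees $(\frac13,\frac23)$.\fin

\begin{theorem}\label{wide}
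No wide curve is simple.
\end{theorem}
\pf Let $R$ be a simple wide curve with $\delta$ minimal. It has no lines by Lemma \ref{line}, it has $e\geq4$ by Lemma \ref{giusti}, and $a\leq\frac13$ by Corollary \ref{theta}. Put $\sigma=(1+a)/2$, so that $\frac12<\sigma\leq1-a$.\smallskip

\noindent{\em Step 1: $a_3>\sigma$, and if $a_2=a$ we may assume $xy=0$.}

By Proposition \ref{moduli}(c), $a_3\geq\min\{1-a,(1+a_2)/2\}\geq\sigma$. If $a_2>a$ and $a_3=\sigma$, then $\sigma=1-a$, so $a=\frac13$. Now $x\,dx_3\in H_1$ and $b>1$, against Proposition \ref{moduli}(a).

Suppose that $a_2=a$. Then $I_{2a}$ consists of quadratic forms in $X_1,X_2$. It contains no nonzero square, so after a linear change it is either zero or spanned by $X_1X_2$. A polynomial of degree $3a$ with partial derivatives in $I$ is a binary cubic whose two derivatives are multiples of $X_1X_2$, hence it is zero. Thus $b>3a$. We may now apply Proposition \ref{moduli}(b) to $x\,dx_3,\ y\,dx_3$ if $a_3=\sigma$, and to $xy\,dx,\ y^2dx$ if $I_{2a}=0$. Both possibilities are excluded.\smallskip

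\noindent{\em Step 2: the ring in degrees at most $\sigma$.}

If some $x^ky$ lies in $\C[x]$, then, $R$ being reduced, we can subtract from $y$ an element of $\C[x]$ so that $xy=0$. There are thus three possibilities:
\begin{enumerate}
\item[($\alpha$)] $xy=0$;
\item[($\beta$)] $y^2\in\C[x]+\C[x]y$;
\item[($\gamma$)] $a_2>a$, the elements $1,y$ are independent over $\C[x]$, and ($\beta$) fails.
\end{enumerate}

Consider ($\gamma$) and put $j_0=\min\{1,a+2a_2\}$. Let $F$ be homogeneous of degree at most $j_0$, with $\partial_iF\in I$ for all $i\geq2$. For $i\geq3$ the degree of $\partial_iF$ is less than both $a_3$ and $2a_2$. So $\partial_iF$ lies in $\C[X_1]+\C[X_1]X_2$, and is zero. Then $\partial_2F\in\C[X_1,X_2]$ has degree less than $2a_2$, and is zero too. Thus $F\in\C[X_1]$. It follows that $b>j_0$, and that $g\mapsto g\,dx$ embeds $(R/\C[x])_{j-a}$ in $H_j$ for $j\leq j_0$.

If $a+2a_2\leq1$, choose $k$ with $a_2-a<ka\leq a_2$. Proposition \ref{moduli}(b) would then apply to $x^ky\,dx$ and $y^2dx$. So this does not happen, $j_0=1$, and Proposition \ref{moduli}(a) gives $H_1=0$. In case ($\gamma$) we therefore have
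\begin{equation}\label{gamma}
2a_2>1-a\geq\sigma,\qquad R_{1-a}\subset\C[x].
\end{equation}

In degrees at most $\sigma$, then, $R$ is spanned by the powers of $x$ together with the $y^k$ in case ($\alpha$), or with the $x^ky$ in the other cases. By (\ref{count}),
\begin{equation}\label{N4}
N+N'\leq4.
\end{equation}
By Lemma \ref{giusti}, the set $B'$ of branches on which $x=0$ is not empty.\smallskip

\noindent{\em Step 3: cases $(\alpha)$ and $(\beta)$, and the case $a_2>\frac12$.}

In case ($\alpha$) the function $y$ vanishes on $B$, and in case ($\beta$) it vanishes on $B'$. So in all three situations $R=Y\#Y'$, where $Y$ has the branches $B$ and $Y'$ has the branches $B'$.

Suppose that $Y'_q\neq0$ for some $q\in(0,\frac12]$. Then we are in case ($\alpha$) with $a_2\leq\frac12$, and $Y$ is spanned by powers of $x$ in degrees at most $\sigma$. Applying (\ref{count}) to $Y$, we get $Y=A_k$, where $k=1+2/a\geq7$. By Lemma \ref{line}, $R\to A_5\#Y'$. This curve is wide and has smaller $\delta$, a contradiction.

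Otherwise the $c_i$, $i\in B'$, are even and at least $4$. Shortening these branches gives $R\to Y$ and $R\to Y\#A_4$. By minimality $Y$ is narrow, so $Y=A_k$ with $k\geq7$, by Proposition \ref{narrow}. It follows from Lemma \ref{line} that $A_7\#A_4$ is simple. But for this curve $a_1+a_2=\frac13+\frac23$, against Corollary \ref{theta}.\smallskip

\noindent{\em Step 4: case $(\gamma)$ with $a_2\leq\frac12$.}

Since $a_2\leq\frac12$, shortening a branch keeps the curve wide. So no branch can be shortened. If $y$ vanished on a branch $i\in B'$, so would the Lagrangian subspace $R_{1/2}$; then $c_i$ would be even and the branch could be deleted. Hence every branch in $B'$ contributes to $\tR_{a_2}$. Moreover $R_{a_2}$ restricts injectively to $B$, by the independence of $1$ and $y$. Therefore
$$1\leq\#B'\leq\dim\tR_{a_2}-\dim R_{a_2}=\dim R_{1-a_2}.$$

By (\ref{gamma}), $1-a_2<\sigma$. No power $x^k$ has degree $1-a_2$, for otherwise $x^{k-1}y\in R_{1-a}\subset\C[x]$. If $x^ky$ has that degree, then $ka=1-2a_2<a$ and $k=0$. We conclude that $a_2=\frac12$ and that $B'$ is a single branch, with $c_i$ odd. As it cannot be shortened, $c_i=3$, and $y$ has order one on it. Also $N'\geq1$, so $N\leq3$ by (\ref{N4}). The multiplicity of $R$ is then at most four, which contradicts Lemma \ref{giusti}.\fin

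\section{The Simple Curves}

We turn to the proofs of simplicity, beginning with the sporadic curves.

\begin{lemma}\label{small}
A wide curve with small signature has $c=(4,4,4)$ or $c=(8,4)$, and it satisfies $\sum_{0<q<1/2}\dim R_q=1$.
\end{lemma}
\pf Small signatures have $\theta(c)\leq2$, so $a\leq\frac13$ by Corollary \ref{theta}. If $a=1/k$ with $k$ an integer, then $\langle x^k,1\rangle=0$ requires two of the $n_i$ to be divisible by $k$. This leaves $(4,4)$, $(5,5)$ and $(4,4,4)$. Otherwise $a$ is $\frac27$ or $\frac29$, which leaves $(8)$, $(10)$ and $(8,4)$.

For $(4,4)$, $(5,5)$, $(8)$ and $(10)$ the curve has multiplicity two, so it is narrow. For $(4,4,4)$, the space $R_{1/3}$ lies in the cone $\sum\alpha_i^3=0$, so it is a line. For $(8,4)$ we have $x=t_1^2$. Here $t_1^3$ and $t_2$ are not in $R$, since $\langle x^2,t_1^3\rangle$ and $\langle t_2^3,1\rangle$ are nonzero.\fin

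\begin{proposition}\label{sporadic}
The sixteen sporadic curves are simple.
\end{proposition}
\pf Let $R$ be a Gorenstein curve with $\delta\leq5$, other than the node. By Lemma \ref{small}, applied after removing lines, $\gr R$ is narrow. Propositions \ref{rigid} and \ref{narrow} show that there are finitely many such $R$. The Gorenstein property is open and $\delta$ is upper semicontinuous, so all these curves are simple.

Now let $Y=P(c)$ with $c$ in (\ref{four}). It suffices to prove that $\gr R$ is narrow for every nearby singularity $R$ with $\delta=6$. A $\delta$-constant family of reduced curves over a normal base has a simultaneous normalization (Teissier and Raynaud; see \cite{CL}). Apply this over the normalization of the $\delta$-constant stratum. A generator of the relative dualizing sheaf gives forms $\omega_s$ on $r$ discs, with polar divisor of degree $c_i$ on the $i$-th disc. Since $R$ is the only singular point of its fiber, its signature is obtained by splitting the $c_i$ into parts $\geq2$. After deleting the parts equal to $2$, such a signature is small or empty.

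Suppose that $\gr R$ is wide for values of $s$ arbitrarily close to the origin. By Lemma \ref{small}, for these $s$ and for $s=0$ the polar divisor has the form $2D_s$. The ring of the curve and the ideal $\OO(-D_s)$ give two Lagrangian subspaces of $\OO/\OO(-2D_s)$, which vary continuously. The parity of the dimension of their intersection is therefore constant near $s=0$ (cf. \cite{Mu}). This dimension is
$$\delta-1-\sum_{0<q<1/2}\dim(\gr R)_q.$$
It equals $4$ by Lemma \ref{small}, whereas for $Y$ it equals $5$. This is a contradiction.\fin

To attach lines, we use a construction that does not require the Gorenstein property. Let $Y$ be a curve singularity with maximal ideal $\m$, and let $Y_1$ be a curve germ with $\OO_Y\subset\OO_{Y_1}\subset(\m:\m)$. Then $\m$ is an ideal of $\OO_{Y_1}$ and defines a finite subscheme $W$. Given a closed embedding $W\subset L_n$, we call the curve obtained by gluing $Y_1$ and $L_n$ along $W$ an {\em extension} of $Y$.

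For $Y_1=Y$ this is the transversal union $Y\vee L_n$. If $Y$ is a graded curve and $Y_1=Y^+$, then $W$ is a tangent vector, and we obtain the curves $Y[k]\vee L_{n-k}$, $1\leq k\leq n$.

\begin{proposition}\label{extension}
Let $Y$ be a simple curve which either is Gorenstein, or has multiplicity at most three and $\delta\leq3$. Then every extension $X$ of $Y$ is simple.
\end{proposition}
\pf We blow down deformations, as is customary for resolutions of surface singularities (cf. \cite{Wa}). Complete every branch of $X$ and $Y$ to a projective rational curve with no further singularities, keeping the same notation. Let $\pi\colon X\to Y$ contract $L_n$. From the exact sequence
\begin{equation}\label{glue}
0\to\OO_X\to\OO_{Y_1}\oplus\OO_{L_n}\to\OO_W\to0
\end{equation}
and $H^1(\OO_{L_n})=0$, we get $\pi_*\OO_X=\OO_Y$ and $R^1\pi_*\OO_X=0$.

A versal deformation of the projective curve $X$ is versal for its singular point. Choose a section through a smooth point of each component of $Y_1$, and let $\mathcal M$ be the line bundle of a large multiple of their sum. On $X$ it is globally generated and has $H^1=0$. The same then holds for all its positive powers on nearby fibers. So the direct images of these powers are locally free and commute with base change, and their Proj is a flat deformation of $Y$. Thus each nearby fiber $X'$ has a morphism $\pi'$ onto a nearby fiber $Y'$, with $\pi'_*\OO_{X'}=\OO_{Y'}$ and $R^1\pi'_*\OO_{X'}=0$.

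Only finitely many analytic types occur on the curves $Y'$. Consider a point of $Y'$ over which $\pi'$ is not an isomorphism, and let $\m'$ be its maximal ideal. Near the fiber we have $X'=Y'_1\cup\Gamma$, where $\Gamma$ is the connected contracted curve and $Y'_1$ is finite and birational over $Y'$. Let $W'=Y_1'\cap\Gamma$. The analogue of (\ref{glue}) shows that $H^1(\OO_\Gamma)=0$ and that $\m'$ is the ideal of $W'$ in $\OO_{Y'_1}$. Hence every germ of $\Gamma$ is an $L_k$, with $k$ bounded by the multiplicity of $X$. Moreover, $Y'_1$ is determined by the subalgebra $\OO_{W'}$ of
$$G=(\m':\m')/\m'.$$

We claim that $G$ is Gorenstein of length at most three. At a Gorenstein point its length is at most two. At any other point our hypothesis forces multiplicity and embedding dimension three, and $\delta\leq3$. Then $\m':\m'=z^{-1}\m'$ for a general $z\in\m'$. This ring has $\delta\leq1$, so it is Gorenstein, and $G$ is its quotient by $z$, of length three.

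Such an algebra $G$ has finitely many subalgebras, and their local factors are $\C[u]/(u^l)$ with $l\leq3$. Up to automorphisms of $L_k$, an embedding of the spectrum of such a factor in $L_k$ is given by $(u,\dots,u,0,\dots,0)$ if $l=2$, and by $(u,u^2,\dots,u^2,0,\dots,0)$ if $l=3$. So gluing $Y'_1$ and $\Gamma$ along $W'$ produces only finitely many analytic types.\fin

We can now assemble the classification.

\begin{theorem}\label{main}
A quasi-homogeneous Gorenstein curve singularity is simple if and only if it is one of the following, where $n\geq0$:
\begin{enumerate}
\item[\rm a)] the node $A_1$;
\item[\rm b)] $A_k[n]$, with $k=2$ or $k\geq4$;
\item[\rm c)] $Y[n]$, with $Y$ one of the sixteen sporadic curves.
\end{enumerate}
\end{theorem}
\pf These curves are simple by \cite{Ar} and Propositions \ref{sporadic} and \ref{extension}. Note that $A_3=A_2[1]$.

Conversely, let $Y[n]$ be simple, where $Y$ has no lines and is not a double point. Then $Y$ is simple by Lemma \ref{line}. By Theorem \ref{wide} and Proposition \ref{narrow} it is $P(c)$ or $P^*(c)$, and $\theta(c)\leq2$ by Corollary \ref{theta}. An entry $4$ contributes $0$ to $\theta$, the entries $3,5,7$ contribute $1$, the entries $6,8,10$ contribute $2$, and all others contribute more. So, apart from entries equal to $4$, the signature is empty, or consists of one of $6,8,10$, or of two entries from $\{3,5,7\}$.

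Consider the splittings
$$4=2+2,\quad5=3+2,\quad6=3+3,\quad7=4+3,$$
$$8=3+3+2,\qquad10=4+3+3.$$
All of them satisfy the order condition of Lemma \ref{split}(a) for $P(c)$, and so does leaving an entry unsplit. The same is true for $P^*(c)$ provided that $c_1$ is split, because then $d_1=c_1/2-1$.

Suppose that $c$ is not small. Splitting and removing lines, we reach $P(4,4,4,4)$ if all entries of $c$ equal $4$. We reach $P(5,5,4)$ if $c$ has two entries equal to $5$, and $P(4,4,3,3)$ in all other cases. These curves are not simple, by Lemma \ref{seeds} and Theorem \ref{wide}. So $c$ is small. The same results exclude $P^*(8,4)$, and only the sporadic curves remain.\fin

\section{Final Remarks}

We return to Stevens' conjecture. According to \cite[Section 4]{St}, a curve with simple parametrization either has $\delta\leq5$, or is of the form $C\vee L_k$, $k\geq0$. In our notation, the curves $C$ listed there are:
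\begin{enumerate}
\item $A_1$, and the curves $Y[n]$ with $Y$ of type $A$ or $E$;
\item the monomial curves $(t^3,t^4,t^5)$ and $(t^3,t^5,t^7)$;
\item the curves obtained by gluing $L_n$, along a tangent vector, to $(t^2,t^3)$ in the direction of the coordinate $t^2$, or to $(t^3,t^4,t^5)$ in the direction of the coordinate $t^4$.
\end{enumerate}
All curves with $\delta\leq4$ occur in his classification, and they are finite in number.

\begin{theorem}\label{true}
A reduced curve singularity with simple parametrization is simple.
\end{theorem}
\pf The case $\delta\leq5$ is already noted in \cite{St}. A nearby singularity either has $\delta\leq4$ or arises in a $\delta$-constant deformation, which is a deformation of the parametrization.

The curves $C\vee L_k$ are extensions of a plane curve of type $A$ or $E$ in case 1. In cases 2 and 3 they are extensions of $(t^3,t^4,t^5)$ or of $(t^3,t^5,t^7)$. These two curves have multiplicity three and $\delta\leq3$, and in particular are simple. So Proposition \ref{extension} applies in every case.\fin

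\begin{theorem}\label{false}
For every $n\geq1$, the Gorenstein curve $Z_9[n]$, of embedding dimension $n+3$, is simple, but its parametrization is not.
\end{theorem}
\pf The curve is simple by Theorem \ref{main}. It consists of two cusps and $n$ smooth branches with independent tangents, and it has $\delta=n+5$. The curves $C\vee L_k$ above have at most one singular branch, so $Z_9[n]$ is not in Stevens' list.\fin

For $n\geq2$ the moduli can be seen without that list. Add to the parametrizations of the two cusps small linear terms, with general directions in the span of the $n$ tangent lines. The tangents of the resulting $n+2$ smooth branches are general points of $\mathbb P^{n-1}$, which have $n-1$ projective invariants. Thus there is no bound on the number of moduli near the parametrization of a simple curve.

A graded curve of signature $c$ corresponds in \cite{CY} to abelian differentials with zeros of orders $c_i-2$. The double points give the hyperelliptic components, and the sporadic curves give the following strata, the even ones coming from the curves $P^*(c)$.

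\begin{center}
\begin{tabular}{|c|l|}
\hline
Genus & Strata\\
\hline
3 & $(4)^{\rm odd}$, $(3,1)$, $(2,2)^{\rm odd}$, $(2,1,1)$\\
\hline
4 & $(6)^{\rm odd}$, $(6)^{\rm even}$, $(5,1)$, $(4,2)^{\rm odd}$, $(4,2)^{\rm even}$,\\
  & $(3,3)^{\rm nonhyp}$, $(3,2,1)$, $(2,2,2)^{\rm odd}$\\
\hline
5 & $(8)^{\rm odd}$, $(8)^{\rm even}$, $(6,2)^{\rm odd}$, $(5,3)$\\
\hline
\end{tabular}
\end{center}

These are precisely the strata shown to be non-varying in \cite{CM} and \cite{YZ}; for the converse, see the recent preprint \cite{NV}. Our proofs make no use of those results.

We do not know whether quasi-homogeneity can be removed from Theorem \ref{main}. A rigid curve is simple, so removing it would show that no singular Gorenstein curve is rigid, and this remains an open question.

\end{document}
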